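# Thresholds and test ideals of diagonal hypersurfaces in mixed characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hernández computed the $F$-pure threshold of a diagonal polynomial in characteristic $p$. We extend his formula to every complete discrete valuation ring of mixed characteristic, for all primes, exponents and ramification indices. More generally, we compute the plus-pure threshold of every polynomial with affinely independent exponents and prove that it is rational. When the exponents stay affinely independent modulo $p$, we compute all test ideals and jumping numbers below $1$. As applications, we classify the BCM-regular and the perfectoid pure diagonal hypersurfaces over $\mathbb Z_p$, and we find the thresholds of $p^p+x^p$ and, for $p\equiv2\pmod 3$, of $p^3+x^3+y^3$. We also give a Fedder-type formula for the threshold of an arbitrary hypersurface over an unramified base. The main tool is a multinomial theorem for fractional powers.

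## 1. Introduction

Let $V$ be a complete discrete valuation ring of mixed characteristic $(0,p)$, with uniformizer $\pi$ and valuation $v$ normalized by $v(\pi)=1$. Put $\rho=v(p)$. Let $R=V[[x_1,\dots,x_n]]$, with maximal ideal $\mathfrak m$ and absolute integral closure $R^+$. The *plus-pure threshold* [C+] of $0\ne f\in\mathfrak m$ is
$$\operatorname{ppt}(f)=\sup\{t\in\mathbb Q_{\ge0}: f^t\notin \mathfrak mR^+\}\le 1 .$$
In characteristic $p$, the same definition gives the $F$-pure threshold.

### Previous results

Given positive integers $d_1,\dots,d_n$, put
$$A_e=\sum_{i=1}^n\Big\lfloor\frac{p^e-1}{d_i}\Big\rfloor,\qquad \Lambda=\min\Big\{1,\sum_{i=1}^n\frac1{d_i}\Big\}.$$
Thus $A_e/p^e$ is the sum of the $e$-th truncations of the non-terminating base $p$ expansions of the $1/d_i$. Hernández's theorem [H1] says that, in characteristic $p$ and for nonzero constants $u_i$,
$$\operatorname{fpt}(u_1x_1^{d_1}+\dots+u_nx_n^{d_n})=\inf_{e\ge0}\frac{A_e+1}{p^e}.\tag{1}$$
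This agrees with his formulation: the sequence in (1) is nonincreasing as long as the digits add without carrying, and all later terms are larger.

In characteristic $p$, this work has been extended to binomials [H2], to higher test ideals of diagonal polynomials [HTW], and to Thom–Sebastiani sums [GJN]. In mixed characteristic, the known results are bounds and special cases.

* Cai, Pande, Quinlan-Gallego, Schwede and Tucker [C+] computed $\operatorname{ppt}(p^a+x^b)$ in a range of cases where it equals the corresponding $F$-pure threshold.
* Yoshikawa [Yo1, Yo2] gave sufficient criteria for perfectoid purity. They apply to Fermat Calabi–Yau hypersurfaces for large $p$.
* Benozzo, Jagathese, Pandey, Ramírez-Moreno, Schwede and Sridhar [B+] showed that the threshold tends to the $F$-pure threshold as one adjoins $p$-power roots of $\pi$. Over $\mathbb Z_p$ they proved $1-\frac1p\le\operatorname{ppt}(p^3+x^3+y^3)\le1-\frac1{p^2}$ for $p\equiv2\pmod3$, and $\operatorname{ppt}(p^q+x^q)>1/q$ for $q$ a power of an odd prime $p$.
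* Yamaguchi [Ya] proved lower bounds for diagonal polynomials over $\mathbb Z_p$, allowing at most one carry at each digit. He deduced $\operatorname{ppt}(x^a+y^b)=\frac1a+\frac1b$ for $a,b\ge2$. He classified the BCM-regular and perfectoid pure diagonal hypersurfaces for $p=2$. He also asked which Fermat hypersurfaces are BCM-regular [Ya, Question 4.2], and answered this for $p=2,3$ and, apart from three cases, for $p=5$.

### New results

**Theorem A.** *Let $f=u_1x_1^{d_1}+\dots+u_nx_n^{d_n}$ with $u_i\in V^\times$. For $0\le t<\Lambda$ put*
$$\Phi(t)=\sum_{e\ge1}\frac{\max\{0,\lfloor p^et\rfloor-A_e\}}{p^e}.$$
*Then*
$$\operatorname{ppt}(f)=\sup\{t\in[0,\Lambda):\ \rho\,\Phi(t)<1\}.$$
*This number is rational. It equals $\Lambda$ if $p>\rho(n-1)$.*

In characteristic $p$ we have $\rho=\infty$. The condition then reads $\Phi(t)=0$, and the formula becomes (1). So Hernández's theorem is the endpoint $\rho=\infty$ of a formula valid for every $\rho$.

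Theorem A follows from a more general result, which allows coefficients divisible by $\pi$ and a constant term. Put $D=\mathbb Z[1/p]\cap[0,1)$. For $k\in D^r$ let $|k|=\sum k_i$ and
$$c_e(k)=\lfloor p^e|k|\rfloor-\sum_i\lfloor p^ek_i\rfloor,\qquad w(k)=\sum_{e\ge1}\frac{c_e(k)}{p^e}.$$
The integer $c_e(k)\in[0,r-1]$ is the carry into the $e$-th digit when the terminating expansions of the $k_i$ are added. It vanishes for $e\gg0$. Let $\Delta=\{k\in D^r:|k|<1\}$. Inequalities, minima and floors of vectors are taken coordinatewise.

For rational $t>0$, let $\tau(f^t)$ be the intersection of all ideals $I\subseteq R$ of finite colength with $f^t\in IR^+$. The $p$-adic completion of $R^+$ is flat over $R$ [Bh], so by Matlis duality this is the $+$-test ideal of [MS]. We use only the description just given. Let $\tau(f^{t+})=\bigcup_{t'>t}\tau(f^{t'})$ be its right-continuous version.

**Theorem B.** *Let $f=\sum_{i=1}^r\lambda_ix^{a_i}\in\mathfrak m$, where $\lambda_i\in V\setminus\{0\}$ and $a_1,\dots,a_r\in\mathbb N^n$ are affinely independent. Write $z=(z_0,\dots,z_n)=(\pi,x_1,\dots,x_n)$. For $k\in D^r$ and $b\in\mathbb Z_{>0}^{n+1}$ put*
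$$\ell(k)=\Big(\rho\,w(k)+\sum_ik_iv(\lambda_i),\ \sum_ik_ia_i\Big)\in\mathbb Q^{n+1},$$
$$\Theta(b)=\sup\{|k|:k\in\Delta,\ \ell(k)<b\},\qquad I_b=(z_0^{b_0},\dots,z_n^{b_n}).$$

1. *We have $\sup\{t\in D:f^t\notin I_bR^+\}=\Theta(b)$. In particular, $\operatorname{ppt}(f)=\Theta(1,\dots,1)$.*
2. *The function $\Theta$ takes finitely many values. They are rational and computable by a finite algorithm.*
3. *If the $a_i$ are affinely independent modulo $p$, then for $0\le t<1$,*
$$\tau(f^{t+})=\big(z^{\lfloor\ell(k)\rfloor}:k\in\Delta,\ |k|>t\big).$$
*The jumping numbers of $f$ in $(0,1)$ are then exactly the values $\Theta(b)<1$.*

Parts (1) and (2) cover all binomials and all polynomials $\lambda_0+\sum\lambda_ix_i^{d_i}$ in $\mathfrak m$. Part (3) covers the latter when $p\nmid d_1\cdots d_n$.

**Corollary C.** *Let $V=\mathbb Z_p$.*

1. *If $q=p^m$ with $m\ge1$, then $\operatorname{ppt}(p^q+x^q)=\dfrac2q-\dfrac{p}{(p-1)q^2}$.*
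2. *If $p\equiv2\pmod 3$, then $\operatorname{ppt}(p^3+x^3+y^3)=1-\dfrac{p+1}{3p^2}$.*

For example, $27+x^3\in\mathbb Z_3[[x]]$ has threshold $1/2$.

**Corollary D.** *Let $S=\mathbb Z_p[[x_0,\dots,x_n]]/(x_0^{d_0}+\dots+x_n^{d_n})$, with $n\ge2$ and all $d_i\ge2$. Put*
$$J_e=\max\Big\{0,\ p^e-1-\sum_{i=0}^n\Big\lfloor\frac{p^e-1}{d_i}\Big\rfloor\Big\}.$$
*Let $(*)$ be the condition that $\sum_{e=1}^EJ_e/p^e<1$ for all $E\ge1$.*

1. *$S$ is perfectoid pure if and only if $\sum1/d_i\ge1$ and $(*)$ holds.*
2. *$S$ is BCM-regular if and only if $\sum1/d_i>1$ and $(*)$ holds.*
3. *If all $d_i=d$, then $S$ is BCM-regular if and only if $d\le n$ and $p^2J_1+pJ_2+J_3<p^3$.*

Part (3) answers Yamaguchi's question for every prime. The cases he left open for $p=5$ are $(d,n)=(21,21),(21,22),(22,22)$. There $25J_1+5J_2+J_3$ equals $124,114,114$, so all three rings are BCM-regular.

Finally, **Theorem E** in Section 6 treats an arbitrary $f$ over an unramified base with perfect residue field. It expresses $\operatorname{ppt}(f)$ as a limit of explicit polynomial computations in characteristic $p$, with a uniform error bound. We do not prove rationality in that generality.

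### Method

In characteristic $p$, Kummer's theorem says that $y^k$ occurs in $(y_1+\dots+y_r)^{|k|}$ exactly when there are no carries. We show that in mixed characteristic $y^k$ behaves as if its coefficient were $p^{w(k)}$.

Partial expansions of $p$-power roots in $R^+$ were used in [C+, B+, Ya]. We control all orders at once by tilting and applying a product of Artin–Hasse exponentials, in the spirit of Dwork's splitting functions.

## 2. A digit function

Let $D_N=p^{-N}\mathbb Z\cap[0,1)$. For $a\in D$ with terminating expansion $a=\sum_{j\ge1}a^{(j)}p^{-j}$, and for $k\in D^r$, put
$$s(a)=\sum_j j\,a^{(j)}p^{-j},\qquad \sigma(k)=\sum_is(k_i).$$
For $p=2$, the function $s$ appears in the work of Knuth and Yao [KY].

**Lemma 2.1.**

1. *If $a\in D$ is a finite sum $\sum_{j\ge1}l_jp^{-j}$ with $l_j\in\mathbb N$, then $\sum jl_jp^{-j}\ge s(a)$. Equality holds only for the base $p$ expansion.*
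2. *If $a+a'<1$, then $s(a+a')\le s(a)+s(a')$. Also $s(a)\le2$, and $s(a)\le Na$ for $a\in D_N$.*
3. *For $k\in\Delta$ we have $w(k)=\sigma(k)-s(|k|)$.*
4. *Let $k=\sum_\nu\mu_\nu k^\nu$, where $k^\nu\in D^r$, $\mu_\nu\in p^{-j}\mathbb N$ and $\sum\mu_\nu=1$. Then $\sigma(k)\le\sum_\nu\mu_\nu\sigma(k^\nu)+j|k|$.*

*Proof.* (1) If $l_j\ge p$, then $j\ge2$ because $a<1$. Replacing $(l_{j-1},l_j)$ by $(l_{j-1}+1,l_j-p)$ lowers the weighted sum by $p^{1-j}$. Finitely many such steps lead to the base $p$ expansion.

(2) The first claim follows from (1). The second follows from $\sum_j j(p-1)p^{-j}=p/(p-1)$. The third is clear.

(3) Use $s(a)=\sum_{e\ge0}(a-p^{-e}\lfloor p^ea\rfloor)$ and $c_0(k)=0$.

(4) The vector $k$ is the sum, over $\nu$, of $p^j\mu_\nu$ copies of $k^\nu/p^j$. Apply subadditivity and the identity $s(a/p^j)=(s(a)+ja)/p^j$. ∎

## 3. A multinomial theorem for fractional powers

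### Tilting

Let $B$ be the $p$-adic completion of $R^+$. It is a $p$-torsion-free perfectoid ring [BIM, Example 3.8], and $B/p^M=R^+/p^M$ for all $M$. Let $P=B^\flat$ be its tilt. This is a perfect $\mathbb F_p$-algebra with a multiplicative map $P\to B$, $Z\mapsto Z^\sharp$.

A compatible system of $p$-power roots of $y\in R^+$ defines $y^\flat\in P$ with $((y^\flat)^a)^\sharp=y^a$ for $a\in\mathbb N[1/p]$. Fix $\varpi=p^\flat$. We use the following standard facts [BMS, §3].

* The ring $P$ is $\varpi$-adically complete and $\varpi$-torsion-free. The map $\sharp$ induces a ring isomorphism $P/\varpi\cong R^+/p$.
* There is a ring homomorphism $\theta:W(P)\to B$ with $\theta([Z])=Z^\sharp$. Its kernel is generated by $p-[\varpi]$.

**Lemma 3.1.** *Suppose $Z\equiv\sum_\nu Z_\nu\pmod{\varpi^{p^M}P}$, where the sum is finite. Then*
$$Z^\sharp\equiv\sum_\mu n_\mu\Big(\prod_\nu Z_\nu^{\mu_\nu}\Big)^\sharp\pmod{p^MB}.$$
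*Here $\mu$ runs over the vectors with entries in $p^{-M}\mathbb N$ and sum $1$, and $n_\mu\in\mathbb Z$. If $j(\mu)$ is the least $j\ge0$ with $p^j\mu$ integral, then $p^{j(\mu)}$ divides $n_\mu$. If $j(\mu)=0$, then $n_\mu=1$.*

*Proof.* We have $(Z^{1/p^M})^\sharp\equiv\sum(Z_\nu^{1/p^M})^\sharp\pmod p$. Raising to the power $p^M$ gives the congruence, with $n_\mu$ the multinomial coefficient $\binom{p^M}{p^M\mu}$. Each nonzero $\mu_\nu n_\mu$ is again a multinomial coefficient, hence an integer. This gives the divisibility. ∎

### The identity in the tilt

Let $f=y_1+\dots+y_r$ in $R^+$. Fix compatible roots of $f$ and of the $y_i$, and put $F=f^\flat$ and $Y_i=y_i^\flat$. Fix $N\ge1$ and let $q=p^N$.

Let $\operatorname{AH}(T)=\exp(\sum_{i\ge0}T^{p^i}/p^i)\in\mathbb Z_{(p)}[[T]]$ be the Artin–Hasse exponential. Write its reduction modulo $p$ as $\sum\eta_lT^l$, so that $\eta_l=1/l!\ne0$ for $l<p$. Define
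$$\Gamma(T)=\prod_{j=1}^N\operatorname{AH}(\varpi^jT)^{p^{N-j}}\in P[[T]].$$
For $a\in D_N$, let $\gamma(a)$ be the $q$-th root of the coefficient of $T^{qa}$ in $\Gamma$. Explicitly,
$$\gamma(a)=\sum_{l_1/p+\dots+l_N/p^N=a}\eta_{l_1}\cdots\eta_{l_N}\,\varpi^{\sum_jjl_jp^{-j}}.$$
By Lemma 2.1(1), $\gamma(a)$ is $\varpi^{s(a)}$ times a polynomial in $\varpi^{1/q}$ over $\mathbb F_p$ with nonzero constant term. Such a polynomial is a unit of $P$.

For $t\in D_N$, Lemma 2.1(3) therefore lets us define
$$G_t=\varpi^{-s(t)}\sum_{k\in D_N^r,\ |k|=t}\gamma(k_1)\cdots\gamma(k_r)\,Y^k=\sum_{k\in D_N^r,\ |k|=t}U_k\,\varpi^{w(k)}Y^k\in P.\tag{2}$$
Each $U_k$ is again a polynomial in $\varpi^{1/q}$ over $\mathbb F_p$ with nonzero constant term.

**Proposition 3.2.** *Let $t\in D_N$. For $h\in D_N$ with $h\le t$, put*
$$\varepsilon(h)=(N+1)h+s(t-h)-s(t).$$
*Then $\varepsilon(h)\ge\max\{0,(N+1)h-2\}$, and*
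$$F^t\in\sum_h\varpi^{\varepsilon(h)}G_{t-h}P,\qquad G_t\in\sum_h\varpi^{\varepsilon(h)}F^{t-h}P.$$

*Proof.* The bound on $\varepsilon(h)$ follows from Lemma 2.1(2).

For a Witt vector $\alpha=(\alpha_0,\alpha_1,\dots)\in W(P)$, put $\mathcal E(\alpha)=\prod_i\operatorname{AH}(\alpha_iT^{p^i})$. This is the classical homomorphism from $(W(P),+)$ to $1+TP[[T]]$. Indeed, over $\mathbb Q$ its logarithm is $\sum_m\operatorname{gh}_m(\alpha)T^{p^m}/p^m$, and the ghost components $\operatorname{gh}_m$ are additive. Since $[Z]\alpha=(Z\alpha_0,Z^p\alpha_1,\dots)$, we also have
$$\mathcal E([Z]\alpha)(T)=\mathcal E(\alpha)(ZT).$$

The element $[F]-\sum[Y_i]$ lies in $\ker\theta$, so it equals $(p-[\varpi])\alpha$ for some $\alpha\in W(P)$. Put $\Omega=\sum_{j=1}^Np^{N-j}[\varpi^j]$. Then
$$\mathcal E(\Omega[Z])=\Gamma(ZT),\qquad (p-[\varpi])\,\Omega=q[\varpi]-[\varpi^{N+1}].$$
Hence
$$\Omega[F]=\sum_i\Omega[Y_i]+q[\varpi]\alpha-[\varpi^{N+1}]\alpha.$$
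Apply $\mathcal E$. As $P$ has characteristic $p$, we have $\mathcal E([\varpi]\alpha)^q\equiv1\pmod{T^q}$. With $H=\mathcal E(-\alpha)=\sum H_mT^m$, we obtain
$$\Gamma(FT)\equiv H(\varpi^{N+1}T)\prod_i\Gamma(Y_iT)\pmod{T^q}.\tag{3}$$
Compare coefficients of $T^{qt}$ and take $q$-th roots:
$$\gamma(t)F^t=\sum_hH_{qh}^{1/q}\,\varpi^{(N+1)h+s(t-h)}\,G_{t-h}.$$
Dividing by $\gamma(t)$ gives the first containment. For the second, multiply (3) by $H^{-1}(\varpi^{N+1}T)$, where $H^{-1}=\mathcal E(\alpha)$, and compare coefficients in the same way. ∎

### Back to $R^+$

Let $\overline V$ be the integral closure of $V$ in $R^+$. The valuation $v$ extends uniquely to it.

**Theorem 3.3.** *Let $f=y_1+\dots+y_r$ in $R^+$. Let $t,\delta\in D$ with $0<\delta<t$, and let $M\ge1$.*

(a) *The element $f^t$ lies in the ideal of $R^+$ generated by $p^M$ and the elements $p^{w(k)}y^k$ with $k\in\Delta$ and $t-\delta<|k|\le t$.*

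(b) *For each $k^*\in\Delta$ with $|k^*|=t$, there is a finite sum*
$$g=\sum_{k\in\Delta,\ |k|=t}\beta_ky^k\ \in\ (f^{t-\delta},p^M)R^+$$
*with $\beta_k\in\overline V$ and $v(\beta_{k^*})=\rho\,w(k^*)$.*

*Proof.* Choose $N$ so large that $t\in D_N$ and $(N+1)\delta-2\ge p^M$. For (b), also require $k^*\in D_N^r$. Then the terms with $h\ge\delta$ in Proposition 3.2 lie in $\varpi^{p^M}P$.

(a) By Proposition 3.2, (2) and Lemma 2.1(3), we can write $F^t\equiv\sum Z_\nu\pmod{\varpi^{p^M}}$ with $Z_\nu\in\varpi^{E_\nu}Y^{k^\nu}P$, where
$$k^\nu\in D_N^r,\qquad h_\nu:=t-|k^\nu|\in[0,\delta),\qquad E_\nu=(N+1)h_\nu+\sigma(k^\nu)-s(t).$$
Apply Lemma 3.1 and consider the term indexed by $\mu$. Put $j=j(\mu)$, $k=\sum\mu_\nu k^\nu$, and $h=\sum\mu_\nu h_\nu=t-|k|$. Then $h<\delta$ and $h\in D_{N+j}$, so Lemma 2.1(2) gives
$$s(t)\le s(|k|)+(N+j)h.$$
The term is divisible by $p^Ey^k$, where $E=j+\sum\mu_\nu E_\nu$. By Lemma 2.1(4),
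$$E\ \ge\ j+(N+1)h+\sigma(k)-j|k|-s(t)\ \ge\ w(k)+h+j(1-t).\tag{4}$$
In particular $E\ge w(k)$. Since $B/p^M=R^+/p^M$, this proves (a).

(b) Expand the polynomials $U_k$ in (2). This gives $G_t=\sum Z_\nu$ with
$$Z_\nu=\alpha_\nu\varpi^{E_\nu}Y^{k^\nu},\qquad\alpha_\nu\in\mathbb F_p^\times,\quad|k^\nu|=t,\quad E_\nu\ge w(k^\nu).$$
Exactly one $\nu$ has both $k^\nu=k^*$ and $E_\nu=w(k^*)$.

Lemma 3.1 gives $G_t^\sharp\equiv g\pmod{p^M}$, where
$$g=\sum_\mu n_\mu\zeta_\mu\,p^{\sum\mu_\nu E_\nu}\,y^{\sum\mu_\nu k^\nu}$$
and the $\zeta_\mu\in\mathbb Z_p$ are roots of unity. Define $\beta_k$ by collecting the terms with $\sum\mu_\nu k^\nu=k$.

The estimate (4) applies with $h=0$. Since $t<1$, every contribution to $\beta_{k^*}$ with $j(\mu)\ge1$ has valuation greater than $\rho w(k^*)$. Among the contributions with $j(\mu)=0$, exactly one has valuation $\rho w(k^*)$, and the others have larger valuation. Hence $v(\beta_{k^*})=\rho w(k^*)$.

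Finally, $G_t\in(F^{t-\delta},\varpi^{p^M})P$ by Proposition 3.2. Lemma 3.1 with a single summand gives $G_t^\sharp\in(f^{t-\delta},p^M)B$. Therefore $g\in(f^{t-\delta},p^M)R^+$. ∎

## 4. Proof of Theorem B

Fix compatible $p$-power roots of the $\lambda_i$ and the $x_j$. They determine roots of $y_i=\lambda_ix^{a_i}$. Write $a(k)=\sum k_ia_i$. Then $y^k=\lambda^kx^{a(k)}$, and $p^{w(k)}y^k$ is a unit multiple of $z^{\ell(k)}$ in $R^+$.

The element $g$ of Theorem 3.3(b) lies in a subring
$$R'=V'[[x_1^{1/Q},\dots,x_n^{1/Q}]]\subset R^+,$$
where $Q$ is a power of $p$ and $V'$ is a discrete valuation ring finite over $V$. André's direct summand theorem [A] says that a regular ring is a direct summand of each of its module-finite extension rings. Since $R'$ is regular, it follows that
$$IR^+\cap R'=IR'\quad\text{for every ideal }I\subseteq R.\tag{5}$$

**Proof of (1).** Let $t\in D$ with $t>\Theta(b)$. Choose $\delta\in D$ with $0<\delta<t-\Theta(b)$, and $M$ with $p^M\in I_b$. Every $k\in\Delta$ with $|k|>t-\delta$ violates $\ell(k)<b$, so $p^{w(k)}y^k\in I_bR^+$. Theorem 3.3(a) gives $f^t\in I_bR^+$.

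Conversely, let $k^*\in\Delta$ satisfy $\ell(k^*)<b$ and $t=|k^*|>0$. Suppose that $f^{t-\delta}\in I_bR^+$ for some $\delta\in D\cap(0,t)$. Theorem 3.3(b) and (5) give
$$g=\sum_{|k|=t}\beta_k\lambda^kx^{a(k)}\in I_bR'.$$
By affine independence, the exponents $a(k)$ in this sum are distinct. A power series lies in $I_bR'$ only if each of its terms does. But the term indexed by $k^*$ is a unit multiple of $z^{\ell(k^*)}$, and $\ell(k^*)<b$. This is a contradiction. Letting $\delta\to0$ proves (1). ∎

**Proof of (2).** The function $\ell$ is nonnegative and bounded on $D^r$. Choose an integer $C$ larger than all coordinates of all its values, and put $\mathbf C=(C,\dots,C)$. A *state* is a pair $(c,b)$ with $c\in\{0,\dots,r-1\}$ and $b\in\{1,\dots,C\}^{n+1}$. Put
$$K(c,b)=\{k\in D^r:\lfloor|k|\rfloor=c,\ \ell(k)<b\}.$$

Write $k\in D^r$ uniquely as $(m+k')/p$, with $m\in\{0,\dots,p-1\}^r$ and $k'\in D^r$. Let $c'=\lfloor|k'|\rfloor$. Then $c_1(k)=c'$ and $c_{e+1}(k)=c_e(k')$. Consequently
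$$\lfloor|k|\rfloor=\Big\lfloor\frac{|m|+c'}p\Big\rfloor,\qquad p\,\ell(k)=\ell(k')+L(m,c'),$$
where $L(m,c')=\big(\rho c'+\sum m_iv(\lambda_i),\ \sum m_ia_i\big)\in\mathbb N^{n+1}$.

Draw an arrow labelled $m$ from the state $(c,b)$ to the state $(c',b')$ whenever
$$c=\lfloor(|m|+c')/p\rfloor\quad\text{and}\quad b'=\min\{pb-L(m,c'),\mathbf C\}.$$
Then $K(c,b)$ is the union of the sets $(m+K(c',b'))/p$ over the arrows leaving $(c,b)$.

Every $K(0,b)$ contains $0$, and every element of $D^r$ has finitely many nonzero digits. Hence $K(c,b)\neq\emptyset$ exactly when some state $(0,b')$ can be reached from $(c,b)$. Discard all other states.

On the remaining states, $U(c,b)=\sup\{|k|:k\in K(c,b)\}$ satisfies
$$U(c,b)=\max_{(c,b)\xrightarrow{m}(c',b')}\frac{|m|+U(c',b')}{p}.\tag{6}$$
Choose a maximizing arrow at each state. Following these arrows expresses $U(c,b)$ as $\sum_{e\ge1}|m^{(e)}|p^{-e}$, with an eventually periodic sequence of labels $m^{(e)}$. So $U(c,b)$ is rational.

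The right side of (6) is a contraction, so (6) has a unique solution. It can be found by testing the finitely many choices of arrows. Since $\Theta(b)=U(0,\min\{b,\mathbf C\})$, part (2) follows. ∎

**Proof of (3).** Let $\mathfrak a_t$ be the monomial ideal in the statement. Let $t'\in D$ with $t'>t$. Theorem 3.3(a), applied with $\delta<t'-t$, gives $f^{t'}\in(\mathfrak a_t+\mathfrak m^M)R^+$ for every $M$. By Krull's intersection theorem, $\tau(f^{t'})\subseteq\mathfrak a_t$. Hence $\tau(f^{t+})\subseteq\mathfrak a_t$.

Conversely, let $k^*\in\Delta$ with $t^*=|k^*|>t$, and choose $\delta\in D$ with $0<\delta<t^*-t$. Let $I$ have finite colength, with $f^{t^*-\delta}\in IR^+$. It suffices to show that $z^{\lfloor\ell(k^*)\rfloor}\in I$. Theorem 3.3(b) and (5) give
$$g=\sum_{|k|=t^*}\beta_k\lambda^kx^{a(k)}\in IR'.$$

The exponents $a(k)$ here are distinct modulo $\mathbb Z^n$. Indeed, suppose $k\ne k'$, $|k|=|k'|$ and $a(k)-a(k')\in\mathbb Z^n$. The vector $k-k'$ is not integral. Let $j\ge1$ be minimal with $p^j(k-k')$ integral. Then $p^j(k-k')$ gives a nontrivial affine relation among the $a_i$ modulo $p$, contrary to hypothesis.

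The ring $R'$ is free over $V'[[x]]$ on the monomials $x^u$ with $u\in(Q^{-1}\mathbb Z\cap[0,1))^n$. It follows that
$$\beta_{k^*}\lambda^{k^*}x^{\lfloor a(k^*)\rfloor}\in I\,V'[[x]].$$
This element equals $\beta z^{\lfloor\ell(k^*)\rfloor}$ with $\beta\in V'\setminus\pi V'$. In any $V$-basis of $V'$, some coordinate of $\beta$ is a unit. Hence $z^{\lfloor\ell(k^*)\rfloor}\in I$.

Finally, the monomial $z^{b-(1,\dots,1)}$ lies in $\mathfrak a_t$ if and only if some $k\in\Delta$ has $|k|>t$ and $\ell(k)<b$. This says exactly that $t<\Theta(b)$, which identifies the jumping numbers. ∎

## 5. Diagonal hypersurfaces

### Proof of Theorem A

Here $\ell(k)<(1,\dots,1)$ means that $k_i<1/d_i$ for all $i$ and $\rho w(k)<1$. The function $\Phi$ is nondecreasing. By Theorem B, the formula therefore follows once we prove, for $t\in D$ with $t<\Lambda$, that
$$\min\{w(k):k\in\Delta,\ |k|=t,\ k_i<1/d_i\text{ for all }i\}=\Phi(t).\tag{7}$$

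Let $\alpha_{i,e}=\lfloor(p^e-1)/d_i\rfloor$, the largest integer smaller than $p^e/d_i$. If $k_i<1/d_i$, then $\lfloor p^ek_i\rfloor\le\alpha_{i,e}$. So every $k$ in (7) has $c_e(k)\ge\max\{0,\lfloor p^et\rfloor-A_e\}$, and hence $w(k)\ge\Phi(t)$.

For the reverse inequality, let $E\ge1$ be minimal with $\lfloor p^Et\rfloor<A_E$. It exists because $t<\sum1/d_i$. By minimality, and since $A_0=0$,
$$pA_{E-1}\le\lfloor p^Et\rfloor<A_E.$$
Choose integers $m_i$ with $p\alpha_{i,E-1}\le m_i\le\alpha_{i,E}$ and $\sum m_i=\lfloor p^Et\rfloor$. Some index $i_0$ has $m_{i_0}<\alpha_{i_0,E}$.

Form $k$ from $m/p^E$ by adding the remainder $t-\lfloor p^Et\rfloor/p^E$ to coordinate $i_0$. Then $|k|=t$ and $k_i\le\alpha_{i,E}/p^E<1/d_i$. For $e<E$ we have $\lfloor p^ek_i\rfloor=\alpha_{i,e}$, so $c_e(k)=\lfloor p^et\rfloor-A_e$. For $e\ge E$ we have $c_e(k)=0$. Thus $w(k)\le\Phi(t)$, which proves (7).

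Rationality follows from Theorem B(2). If $n=1$, then $w=0$. If $n\ge2$, then $w(k)<(n-1)/(p-1)$, because only finitely many carries occur. So the condition $\rho w(k)<1$ is automatic when $p>\rho(n-1)$. ∎

### Proof of Corollary C

(1) By Theorem B, we must find the supremum of $k_0+k_1$ subject to
$$k_1<1/q,\qquad qk_0+w(k)<1.$$
Put $\omega=\sum_{e\ge m}p^{-e}=p/((p-1)q)\le1$. The claimed value is $t_*=(2-\omega)/q$.

If $k_0,k_1<1/q$, then $c_e(k)=0$ for $e<m$, so $w(k)<\omega$. Thus every $k\in D^2$ with $k_0\le(1-\omega)/q$ and $k_1<1/q$ is admissible. The supremum is therefore at least $t_*$.

Suppose an admissible $k$ has $|k|\ge t_*$. Since $t_*\ge1/q$, we have $c_m(k)=1$. Let $j>m$ be minimal with $c_j(k)=0$. Then
$$k_0<\beta:=\frac1q\Big(1-\sum_{m\le e<j}p^{-e}\Big)=\frac{1-\omega}q+\frac{p^{1-j-m}}{p-1}.$$
Both $\beta$ and $\lfloor p^jk_0\rfloor/p^j$ lie in $p^{1-j-m}\mathbb Z$. Hence
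$$\lfloor p^jk_0\rfloor/p^j\le\beta-p^{1-j-m}\le(1-\omega)/q.$$
As $c_j(k)=0$,
$$|k|<\frac{\lfloor p^jk_0\rfloor}{p^j}+\frac{\lfloor p^jk_1\rfloor+1}{p^j}\le\frac{1-\omega}q+\frac1q=t_*,$$
a contradiction.

(2) The conditions are now $k_1,k_2<1/3$ and $3k_0+w(k)<1$. Put $t_*=1-(p+1)/(3p^2)$. This number lies in $p^{-2}\mathbb Z$ and is at least $1-1/p$.

Suppose an admissible $k$ has $|k|\ge t_*$. Each $\lfloor pk_i\rfloor$ is at most $(p-2)/3$, so $c_1(k)\ge1$. If $c_2(k)\ge1$, then
$$|k|<\tfrac23+\tfrac13(1-p^{-1}-p^{-2})=t_*.$$
If $c_2(k)=0$, then $3k_0<1-1/p$ gives
$$\lfloor p^2|k|\rfloor=\sum_i\lfloor p^2k_i\rfloor\le\frac{p^2-p-2}3+\frac{2(p^2-1)}3=p^2t_*-1.$$
Both cases contradict $|k|\ge t_*$.

Conversely, for $m\ge1$ put $\xi=(1-p^{-2m})/3\in D$ and
$$k=\frac1{p^2}\Big(\frac{p^2-p-2}3+2\xi,\ \frac{p^2-1}3+\xi,\ \frac{p^2-1}3\Big).$$
The numbers $\xi,2\xi\in D_{2m}$ add without carrying, because all $2m$ digits of their sum equal $p-1$. So $c_e(k)=0$ for $e\ge2$. Each $\lfloor pk_i\rfloor$ equals $(p-2)/3$, so $c_1(k)\le1$ and $w(k)\le1/p$. Since $3k_0<1-1/p$ and $k_1,k_2<1/3$, the vector $k$ is admissible. Finally, $|k|=t_*-p^{-2m-2}$ tends to $t_*$. ∎

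### Proof of Corollary D

We use two known translations into thresholds.

* The ring $S$ is perfectoid pure if and only if $\operatorname{ppt}(x_0^{d_0}+\dots+x_n^{d_n})=1$ [B+, Proposition 2.8].
* The domain $S$ is BCM-regular if and only if $\operatorname{ppt}(x_1^{d_1}+\dots+x_n^{d_n})>1-1/d_0$ [Ya, Proposition 2.7].

(1) Apply Theorem A to all $n+1$ variables. The threshold is $1$ if and only if $\sum1/d_i\ge1$ and $\Phi(t)<1$ for all $t<1$. The latter condition implies $(*)$, because $\Phi(1-p^{-E})\ge\sum_{e\le E}J_e/p^e$.

Conversely, $(*)$ gives
$$\Phi(t)\le\sum_{e\ge1}J_e/p^e\le1\qquad(t<1).$$
If only finitely many $J_e$ are nonzero, the second inequality is strict. Otherwise the first is strict, since $\lfloor p^et\rfloor<p^e-1$ for $e\gg0$.

(2) Apply Theorem A to $x_1,\dots,x_n$. On $[0,\Lambda)$, the $e$-th term of $\Phi$ is right-continuous and at most $n/p^e$. So $\Phi$ is right-continuous. The threshold therefore exceeds $t$ if and only if $t<\Lambda$ and $\Phi(t)<1$.

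Take $t=1-1/d_0$. The first condition says that $\sum_{i=0}^n1/d_i>1$, and then $J_e=0$ for $e\gg0$. Since $\lfloor p^et\rfloor=p^e-1-\lfloor(p^e-1)/d_0\rfloor$, we have $\Phi(t)=\sum J_e/p^e$. So the second condition is $(*)$.

(3) The inequality $\sum1/d_i>1$ means $d\le n$; assume this. If $d\ge p^2$, then $J_1/p+J_2/p^2>1$, so both $(*)$ and the stated inequality fail. If $d<p^2$ and $e\ge4$, then $\alpha=\lfloor(p^e-1)/d\rfloor>d$. Hence $(n+1)\alpha>d\alpha+d\ge p^e$, and $J_e=0$. So $(*)$ reduces to the stated inequality. ∎

## 6. Arbitrary hypersurfaces

Let $V=W(\kappa)$ with $\kappa$ perfect, and let $z=(p,x_1,\dots,x_n)$. Every $0\neq f\in\mathfrak m$ has a unique expansion $f=\sum_{u\in\mathbb N^{n+1}}[\lambda_u]z^u$ with $\lambda_u\in\kappa$.

For $N\ge1$ and $q=p^N$, define polynomials $\varphi_m\in\kappa[Z_0,\dots,Z_n]$ by
$$\sum_{m\ge0}\varphi_mT^m=\prod_{u\in\{0,\dots,q-1\}^{n+1}}\ \prod_{j=1}^N\operatorname{AH}(\lambda_uZ^uZ_0^jT)^{p^{N-j}}.$$
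Put
$$\nu_N(f)=\max\{0\le m<q:\ \varphi_m\notin(Z_0^{\,q+q\,s(m/q)},Z_1^q,\dots,Z_n^q)\}.$$
This is well defined because $\varphi_0=1$, and it is determined by a finite computation over $\kappa$.

**Theorem E.** *For every $0\ne f\in\mathfrak m$ and every $N\ge1$,*
$$\Big|\operatorname{ppt}(f)-\frac{\nu_N(f)}{p^N}\Big|\le\frac4{N+1}.$$
*In particular, $\operatorname{ppt}(f)=\lim_{N\to\infty}\nu_N(f)/p^N$.*

*Proof.* Write
$$f=\sum_{u\in\{0,\dots,q-1\}^{n+1}}[\lambda_u]z^u+\sum_{j=0}^nz_j^qg_j,\qquad g_j\in R.$$
Put $X_j=z_j^\flat$, with $X_0=\varpi$, and let $\mathfrak n=(X_0,\dots,X_n)P$. Then $P/\mathfrak n=R^+/\mathfrak mR^+$. In particular, $F^t\in\mathfrak n$ if and only if $f^t\in\mathfrak mR^+$.

Embed $\kappa$ in $P$ by Teichmüller representatives. Apply Section 3 to the above decomposition of $f$, taking $\lambda_uX^u$ and $X_j^qg_j^\flat$ as the tilts of the summands.

Let $t=m/q<1$. The computation leading to (2) shows that $\varphi_m=Z_0^{qs(t)}\psi_m$ for a polynomial $\psi_m$. Every term of (2) involving a positive power of some $X_j^qg_j^\flat$ lies in $\mathfrak n$. Hence
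$$G_t\equiv\psi_m(X)^{1/q}\pmod{\mathfrak n}.$$

The ring $R'=R[z_0^{1/q},\dots,z_n^{1/q}]$ is regular. By (5), the ring
$$R'/\mathfrak mR'=\kappa[Z_0^{1/q},\dots,Z_n^{1/q}]/(Z_0,\dots,Z_n)$$
embeds in $P/\mathfrak n$. So $G_t\in\mathfrak n$ if and only if $\psi_m\in(Z_0^q,\dots,Z_n^q)$. Therefore $t_0=\nu_N(f)/q$ is the largest $t\in D_N$ with $G_t\notin\mathfrak n$.

Put $\delta=3/(N+1)$. In Proposition 3.2, the terms with $h\ge\delta$ have $\varepsilon(h)\ge1$, so they lie in $\mathfrak n$. Since $G_{t_0}\notin\mathfrak n$, some $h<\delta$ has $F^{t_0-h}\notin\mathfrak n$. Thus $\operatorname{ppt}(f)\ge t_0-\delta$.

Now let $t$ be the least element of $q^{-1}\mathbb Z$ with $t\ge t_0+\delta$. If $t<1$, then $G_{t-h}\in\mathfrak n$ for all $h<\delta$. So $F^t\in\mathfrak n$, and $\operatorname{ppt}(f)\le t$. If $t\ge1$, this inequality is trivial. Finally,
$$t\le t_0+\delta+\frac1q\le t_0+\frac4{N+1}.\qquad∎$$
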